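\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\IS}{\mathcal{IS}}
\newcommand{\pp}{\bar{p}}
\newcommand{\qq}{\bar{q}}

\begin{document}

\title[Undecidability for Intersection Spaces]{Existence and Duality of Intersection Spaces are Undecidable for Three-Strata Pseudomanifolds}
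\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stratified Spaces, Intersection Spaces, Poincar\'e Duality, Homology Truncation, Diophantine Equations, Undecidability}

\begin{abstract}
Intersection spaces are built from a stratified pseudomanifold by truncating the homology of its links. A basic open problem of the theory is to determine when they exist and when their cohomology satisfies Poincar\'e duality. We show that, for three strata, each of these questions contains every Diophantine problem. Given a system of polynomial equations, we construct a compact Witt space with three strata whose intersection space complexes over a field of characteristic zero correspond, up to a sign, to the solutions in that field. The complexes coming from integral Moore approximations correspond to the integer solutions. Hence neither question can be decided by an algorithm. We close with examples. One has strata of even codimension and admits middle perversity intersection spaces, none of which satisfies Poincar\'e duality. It shows that the generic duality theorem of Agust\'in and Fern\'andez de Bobadilla does not extend beyond depth one.
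\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper proves that the existence problem and the duality problem for intersection spaces have no algorithmic solution, already for pseudomanifolds with three strata.

The proof turns the truncation along one stratum into a list of unknowns, and the obstruction along the next stratum into a list of equations. We twist the link bundle of the bottom stratum by an Euler class. The obstruction then becomes a system of cup products, and we have enough freedom to make it as complicated as any system of polynomial equations.

Intersection spaces were introduced by Banagl in \cite{BanIS}. For a pseudomanifold $X$ and a perversity $\pp$, one cones off Moore approximations of the links and obtains a cell complex $I^{\pp}X$. If the singularities are isolated, the reduced rational cohomology groups for complementary perversities are dual to each other. With two strata, the truncation has to be carried out fiberwise. Banagl and Chriestenson \cite{BanChr} study the obstructions to doing so, among them the Euler class of a sphere bundle, and Banagl \cite{BandR} constructs a de Rham complex for geometrically flat link bundles. The first spaces of depth two were treated in \cite{BanD2}. Essig \cite{Essig} proves Poincar\'e duality for a de Rham complex on spaces with three strata, provided that the bottom stratum is finite and the middle link bundle is geometrically flat.

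Agust\'in and Fern\'andez de Bobadilla \cite{AB} define intersection spaces in any depth by successive fiberwise truncations of pairs. They also introduce a sheaf-theoretic counterpart, the intersection space complexes. These need not exist and need not be unique. In depth one they depend on affine parameters, and the Betti numbers of a generic choice are minimal and satisfy duality \cite[Proposition 10.3, Theorem 10.6]{AB}. Their open question (5) asks to extend this theorem to arbitrary depth. Agust\'in, Essig and Fern\'andez de Bobadilla \cite{AEB} prove duality in any depth when the link bundles are compatibly trivialized. In their introduction they state the general problem: determine when intersection spaces exist, and when they give a theory with Poincar\'e duality.

\vspace{1ex}
We show that this problem becomes universal as soon as one allows a bottom stratum of positive dimension in the setting of \cite{Essig}. We say that a complex $\F$ on an $n$-dimensional space $X$ \emph{satisfies Poincar\'e duality} if
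\[ \dim H^j(X;\F)=\dim H^{n-j}(X;\F)\quad\text{for all } j, \]
and we use the same term for the reduced rational cohomology of an intersection space. This is the weakest form of self-duality. As in \cite{AB}, truncations are taken with respect to rational homology. An intersection space is \emph{integral} if they also truncate integral homology, as in \cite{BanIS}. It is \emph{finite} if the truncated links are finite complexes.

\vspace{1ex}
\noindent\textbf{Theorem \ref{thm:main}:} (Universality)\\
\emph{Let $V$ and $V'$ be finite systems of polynomial equations with integer coefficients, and let $f\in\{2,3\}$. There is a compact, oriented Thom-Mather-stratified Witt space $X$ of dimension $264$ with three strata, whose middle stratum has a trivial link bundle with link $S^f\times S^4$, such that the following holds for both middle perversities.}
\begin{enumerate}
\item \emph{For every field $\K$ of characteristic zero, the isomorphism classes of intersection space complexes over $\K$ correspond bijectively to the pairs $(\epsilon,z)$ with $\epsilon=\pm1$ and $z\in V(\K)\sqcup V'(\K)$.}
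\item \emph{The complex of $(\epsilon,z)$ satisfies Poincar\'e duality if and only if $z\in V(\K)$.}
\item \emph{Every complex over $\Q$ comes from an intersection space. It comes from an integral one if and only if $z$ has integer coordinates, and that space can then be chosen finite. For $f=2$, it comes from a finite one only if $z$ has integer coordinates.}
\end{enumerate}
\emph{For $f=3$, all strata have even codimension.}

\vspace{1ex}
By Matiyasevich's theorem \cite{Mat}, no algorithm decides whether a three-strata space has a finite intersection space, or an integral one. Among the spaces that have one, no algorithm decides whether there is one with Poincar\'e duality (Corollary \ref{cor:undecidable}). For unrestricted intersection spaces and for complexes over $\Q$, the same statements follow from the negative solution of Hilbert's tenth problem over $\Q$ in the recent preprint \cite{OAI}. All links and all components of strata in our examples are simply connected, so the word problem plays no role.

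If $V$ has no solution and $V'$ has exactly one, then $X$ has precisely two intersection space complexes and both violate duality. This answers question (5) of \cite{AB} in the negative (Example \ref{ex:duality}). We have not tried to minimize the dimension. The construction is topological, and we make no claim about algebraic varieties.

Quadratic equations have been encoded in homotopy problems before. \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek and Wagner \cite{CKMVW} did so to prove that the extension problem for maps is undecidable; see also \cite{Manin}. We borrow this general idea from them, and the use of Euler classes as obstructions from \cite{BanChr,AB}.

Sections \ref{sec:trunc} and \ref{sec:three} contain the tools and definitions, and Section \ref{sec:method} describes the method. Section \ref{sec:Z} constructs a two-strata space $Z$ that carries the unknowns. In Section \ref{sec:X} we build $X$ from $Z$ and prove the theorem.

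\subsection*{General Notation}
The letter $\K$ denotes a field of characteristic zero, and $R$ is $\Z$ or $\Q$. The set of solutions of a system $V$ in $\K$ is $V(\K)$. We fix $f\in\{2,3\}$ and put $L:=S^f\times S^4$. The generators of $H^f(L;\Z)$ and $H^4(L;\Z)$ coming from the two factors are $v$ and $u$. Pullbacks of classes along projections are usually given the same name. We write $\cyl$ for mapping cylinders and $H^\bullet(X;\F)$ for hypercohomology.

\section{Homology Truncation of Bundles and Pairs}\label{sec:trunc}
\subsection{Fiberwise Truncations}
\begin{mydef}[Fiberwise truncation]
Let $(E,E')\to B$ be a locally trivial bundle of pairs, where $E'$ may be empty. A \emph{fiberwise $k$-truncation} is a locally trivial bundle of pairs over $B$, with fibers of CW type, together with a map over $B$ to $(E,E')$ that has the following two properties. On each fiber, the map is an isomorphism on rational relative homology in degrees $<k$. The rational relative homology of the new fibers vanishes in degrees $\geq k$.

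The truncation is \emph{integral} if both properties hold over $\Z$. It is \emph{finite} if the new fibers are finite CW pairs.
\end{mydef}

For the bundle $B\times L\to B$, all cutoffs $k$ with $f<k\leq4$ give the same notion. We use such a cutoff in the next two lemmas.

\begin{lemma}[Denominators]\label{lemma:denom}
Let $B$ be a connected finite complex with $H^{4-f}(B;\Z)=0$. Let $\phi:E_<\to B\times L$ be a fiberwise truncation, with projection $p_<:E_<\to B$. Then there is a unique $x\in H^4(B;\Q)$ with $\phi^*u=p_<^*x$ in rational cohomology. If $\phi$ is integral, then $x$ is an integral class. If $\phi$ is finite and $f=2$, then $2x$ is an integral class.
\end{lemma}
\begin{proof}
By the Leray-Hirsch theorem, $H^\bullet(E_<;\Q)$ is free over $H^\bullet(B;\Q)$ with basis $1,\phi^*v$. This gives $x$. If $\phi$ is integral, the same argument works over $\Z$.

If $\phi$ is finite, the Becker-Gottlieb transfer \cite{BG} is a homomorphism $H^\bullet(E_<)\to H^\bullet(B)$, compatible with change of coefficients, whose composite with $p_<^*$ is multiplication by the Euler characteristic of the fiber. For $f=2$ this number is $2$. The transfer of the integral class $\phi^*u$ is then an integral lift of $2x$.
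\end{proof}

\begin{lemma}[Truncations with prescribed class]\label{lemma:first}
Let $g:B\to S^4$ be a map and $m\geq1$ an integer. There is a fiberwise truncation of $B\times L$ with simply connected fiber and $\phi^*u=\frac1m\,p_<^*g^*u$. For $m=1$ one can take the finite integral truncation
\[ B\times S^f\to B\times L,\qquad (b,w)\mapsto(b,w,g(b)). \]
\end{lemma}
\begin{proof}
Replace a simplicial self-map of degree $m$ of the $4$-sphere by a minimal Kan fibration. Its realization is a locally trivial bundle $\varpi:\widetilde S\to S^4$, see \cite{GZ}. There is a homotopy equivalence $\eta:\widetilde S\to S^4$ with $\varpi^*u=m\,\eta^*u$. The fiber of $\varpi$ is $2$-connected and has finite homotopy groups, so it is rationally acyclic. Put $E_<:=g^*\widetilde S\times S^f$ and $\phi(b,s,w):=(b,w,\eta(s))$. For $m=1$ take $\varpi=\eta=\id$.
\end{proof}

\subsection{Moore Approximations of Pairs}
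The next lemma is a variant of the classical homology decomposition. Homology has coefficients in $R$, and maps are replaced by inclusions where necessary.

\begin{lemma}\label{lemma:cells}
Let $(Y,Y')$ be a CW pair of simply connected spaces such that $H_j(Y,Y')$ is finitely generated for all $j$ and zero for $j\leq3$. Let $m\geq5$, and let $\Gamma\subset H_m(Y,Y')$ be a free submodule. Then one can attach finitely many cells to $Y'$, and extend the inclusion of $Y'$ to a map $Y''\to Y$ on the resulting complex, such that $H_j(Y'',Y')$
\begin{enumerate}
\item maps isomorphically onto $H_j(Y,Y')$ for $j\leq m-2$,
\item maps isomorphically onto $\Gamma$ for $j=m$,
\item vanishes for all other $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following form of the Hurewicz theorem. If $Y_0\subset Y$ is simply connected and $H_j(Y,Y_0)=0$ for $j<i$, where $i\geq4$, then $\pi_j(Y,Y_0)\otimes R\to H_j(Y,Y_0)$ is onto for $j=i$ and $j=i+1$. For $R=\Z$, the map $\pi_j(Y,Y_0)\to\pi_j(Y/Y_0)$ is onto in these degrees by \cite[Proposition 4.28]{Hatcher}, and so is the Hurewicz map of the $(i-1)$-connected space $Y/Y_0$. The case $R=\Q$ follows by rationalizing the pair. Over $\Q$, classes are tacitly replaced by nonzero multiples below.

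We construct complexes $Y_i\to Y$ such that $H_j(Y_i,Y')$ maps isomorphically to $H_j(Y,Y')$ for $j\leq i$ and vanishes for $j>i$. Start with $Y_3=Y'$. Given $Y_i$, the sequence of the triple shows
\begin{equation}\label{eq:triple}
H_j(Y,Y_i)=0\ \ (j\leq i),\qquad H_j(Y,Y_i)\cong H_j(Y,Y')\ \ (j>i).
\end{equation}
Attach $(i+1)$-cells representing generators of $H_{i+1}(Y,Y_i)$, and call the result $Y^+$. The module $H_{i+1}(Y^+,Y')$ is free and surjects onto $H_{i+1}(Y,Y')$. The kernel is free and equals the image of $H_{i+2}(Y,Y^+)$. Since $H_j(Y,Y^+)=0$ for $j\leq i+1$, we can attach $(i+2)$-cells, mapping to $Y$, whose boundaries form a basis of this kernel. This gives $Y_{i+1}$.

By \eqref{eq:triple} and the Hurewicz statement, a basis of $\Gamma$ is represented by elements of $\pi_m(Y,Y_{m-2})$. Attach the corresponding $m$-cells to $Y_{m-2}$. As $H_j(Y_{m-2},Y')=0$ for $j\geq m-1$, the result has the required homology.
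\end{proof}

Let $\Pi=\bigvee_{\sigma=1}^tS^{32}$, with base point $*$ and with the standard basis $\iota_1,\dots,\iota_t$ of $H^{32}(\Pi;\Z)$.

\begin{prop}[Killing a map to $\Pi$]\label{prop:kill}
Let $(Y,Y')$ be a pair of simply connected spaces of CW type and let $G:(Y,Y')\to(\Pi,*)$ be a map. Assume that
\begin{enumerate}
\item $H_j(Y,Y';R)$ is finitely generated, is zero unless $4\leq j\leq36$, is zero for $j=35$, and is free for $j=4$ and $j=36$;
\item the cup product with each $G^*\iota_\sigma$ is zero on $H^\bullet(Y,Y';\Q)$.
\end{enumerate}
Then there are a finite CW pair $(A,A')$ and a map $\alpha:(A,A')\to(Y,Y')$ such that $\alpha$ is an isomorphism on relative $R$-homology and $G\circ\alpha:A\to\Pi$ is null-homotopic.
\end{prop}
\begin{proof}
Let $(\widehat Y,\widehat Y')\to(Y,Y')$ be the pullback of the path fibration of $\Pi$ under $G$. Both new spaces are simply connected. In positive degrees below $62$, the fiber $\Omega\Pi$ has homology only in degree $31$, where it is $R^t$. By the Serre spectral sequence,
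\[ H_j(\widehat Y,\widehat Y')\to H_j(Y,Y') \]
is an isomorphism for $j\leq34$. For $j=36$ its image is the kernel of the differential $H_{36}(Y,Y')\to H_4(Y,Y')^t$. The generators of $H^{31}(\Omega\Pi)$ transgress to the classes $G^*\iota_\sigma$. So this differential is rationally dual, up to sign, to the cup products in (2). Its target is free, hence it vanishes.

Choose $\Gamma\subset H_{36}(\widehat Y,\widehat Y')$ mapping isomorphically onto $H_{36}(Y,Y')$. Replace $(\widehat Y,\widehat Y')$ by a CW pair and apply Lemma \ref{lemma:cells} with $m=36$. By (1), the resulting map $(Y'',\widehat Y')\to(Y,Y')$ is a homology isomorphism. The finitely many new cells lie in a finite subcomplex $A\subset Y''$. Put $A':=A\cap\widehat Y'$ and use excision. The map $\alpha$ factors through $\widehat Y$, so $G\circ\alpha$ is null-homotopic.
\end{proof}

\section{Pseudomanifolds with Three Strata}\label{sec:three}
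\subsection{Blowups and Cutoff Values}
Let $X=X_n\supset X_b\supset X_a$ be a compact, oriented Thom-Mather-stratified pseudomanifold. Its three strata need not be connected. As in \cite{Essig}, removing open tubular neighbourhoods of the singular strata leaves a manifold with corners $M$, the blowup, with $\partial M=E\cup W$. Here $p:E\to B$ is the link bundle of the middle stratum over a compact deformation retract $B$ of $X_b-X_a$. The spaces $W$, $\partial W=\partial E$ and $\partial B$ are bundles over $X_a$. Only these bundles and their mapping cylinders enter the definitions below, so the definitions do not need a smooth structure.

Let $\pp$ be a perversity with complementary perversity $\qq$. The \emph{cutoff value} of a stratum of codimension $c$ is $\qq(c)+1$. For the middle perversities it is $\lfloor c/2\rfloor$ or $\lceil c/2\rceil$.

\subsection{Intersection Space Complexes}
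Let $S$ be a singular stratum with cutoff value $k$, and let $U$ be the union of the strata of smaller codimension. Write $i:S\to U\cup S$ and $j:U\to U\cup S$ for the inclusions.

\begin{mydef}[Intersection space complexes, \cite{AB}]\label{def:IS}
An \emph{intersection space complex} over $\K$ is a bounded complex $\F$ of sheaves of $\K$-vector spaces, cohomologically constructible for the stratification and isomorphic to the constant sheaf $\K$ on the top stratum, which satisfies the following condition along each singular stratum. The cohomology sheaves of $i^*\F$ vanish in degrees $<k$, and $i^*\F\to i^*Rj_*j^*\F$ is an isomorphism on cohomology sheaves in degrees $\geq k$.
\end{mydef}

The obstruction theory of \cite{AB} takes the following form.

\begin{lemma}[Extension over a stratum]\label{lemma:ext}
Let $\F$ be an intersection space complex on $U$ and put $\C:=i^*Rj_*\F$. Consider the extensions $\F'$ of $\F$ to an intersection space complex on $U\cup S$, up to isomorphisms that are the identity on $U$. They correspond bijectively to the retractions $\rho:\C\to\tau_{<k}\C$ of the canonical map $\tau_{<k}\C\to\C$, by means of the distinguished triangle
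\begin{equation}\label{eq:ext}
\F'\to Rj_*\F\xrightarrow{\ \rho\ }i_*\tau_{<k}\C\to\F'[1].
\end{equation}
A retraction exists if and only if the connecting map $\tau_{\geq k}\C\to(\tau_{<k}\C)[1]$ is zero. In that case the retractions form a torsor under $\Hom(\tau_{\geq k}\C,\tau_{<k}\C)$.
\end{lemma}
\begin{proof}
The condition along $S$ says that $i^*\F'\to\C\to\tau_{\geq k}\C$ is an isomorphism. Then $\C=\tau_{<k}\C\oplus i^*\F'$, and we let $\rho$ be the first projection. The cone of $\F'\to Rj_*\F$ is supported on $S$, which gives \eqref{eq:ext}. Conversely, \eqref{eq:ext} defines for each retraction $\rho$ an extension whose retraction is $\rho$. The last two statements hold for every distinguished triangle.
\end{proof}

\subsection{Intersection Spaces}
We write out the construction of \cite{AB} for three strata. Let $k$ and $\ell$ be the cutoff values of the middle and the bottom stratum.

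\begin{mydef}[Intersection spaces]\label{def:space}
Choose a fiberwise $k$-truncation $\phi:E_<\to E$ of $p$, and put
\[ M_1:=M\cup_\phi\cyl(E_<\to B),\qquad W_1:=W\cup_\phi\cyl(E_<|_{\partial B}\to\partial B). \]
These spaces contain $B$ and $\partial B$, respectively. Suppose that $(W_1,\partial B)\to X_a$ is locally trivial and has a fiberwise $\ell$-truncation $\psi:(D,D')\to(W_1,\partial B)$. The mapping cone $I^{\pp}X$ of
\[ B\cup_\psi\cyl(D'\to X_a)\longrightarrow M_1\cup_\psi\cyl(D\to X_a) \]
is called an \emph{intersection space} of $X$. It is \emph{integral}, or \emph{finite}, if both $\phi$ and $\psi$ are.
\end{mydef}

\begin{lemma}[The associated complex, compare \cite{AB}]\label{lemma:assoc}
An intersection space determines an intersection space complex $\F$ over $\Q$ with $H^\bullet(X;\F)\cong\widetilde H^\bullet(I^{\pp}X;\Q)$. Its retraction along the middle stratum is induced by $\phi$.
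\end{lemma}
\begin{proof}
Over $B$ we have $\C=Rp_*\Q$. The composite $\tau_{<k}\C\to\C\to R(p_<)_*\Q$ is an isomorphism, so $\phi$ defines a retraction, and with it a complex on $X-X_a$. By \eqref{eq:ext} and excision, this complex computes the cohomology of $(M_1,B)$. The same argument over open subsets of $X_a$ identifies the complex $\C$ of the bottom stratum with the relative cochains of the bundle $(W_1,\partial B)$. Hence $\psi$ defines a second retraction, and with it $\F$. By \eqref{eq:ext}, $R\Gamma(X;\F)$ is the homotopy fiber of $C^\bullet(M_1,B)\to C^\bullet(D,D')$. The pair $(\cyl(D\to X_a),\cyl(D'\to X_a))$ is acyclic. By Mayer-Vietoris, this homotopy fiber therefore computes $\widetilde H^\bullet(I^{\pp}X;\Q)$.
\end{proof}

We say that $\F$ \emph{comes from} the intersection space.

\section{The Method of Euler Class Twisting}\label{sec:method}
We start from a two-strata space $Z$ with a trivial link bundle. By Lemma \ref{lemma:ext}, its intersection space complexes form an affine space, and their hypercohomology is a module over $H^\bullet(Z)$. We arrange that a class of degree $32$ can act only from the lowest nonzero degree to the highest. Both groups are lines, so the action is a single number. This number is a quadratic function of the affine coordinates.

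Next we take a sphere bundle over $P\times Z$, where $P$ is a closed manifold, and use it as the link bundle of a new stratum $P$. If its Euler class is $\sum\omega_\sigma\times e_\sigma$ with linearly independent $\omega_\sigma$, then a complex on $Z$ extends over $P$ exactly when every $e_\sigma$ acts by zero. So each $e_\sigma$ imposes one quadratic equation. Proposition \ref{prop:kill} converts a solution into a truncation of spaces, and Lemma \ref{lemma:denom} separates integer solutions from rational ones.

\section{The Auxiliary Two-Strata Space}\label{sec:Z}
\subsection{Construction}
We use the following theorem of Serre \cite[Chapter V]{Serre}. Let $Y$ be a finite complex, and suppose that $m$ is odd or that $\dim Y\leq2m-2$. Then every class in $H^m(Y;\Z)$ has a nonzero multiple which is the pullback of the generator under a map $Y\to S^m$.

Fix $r\geq0$ and put
\[ \Theta:=(S^4\times S^9)\vee\bigvee_{i=1}^rS^4,\qquad T:=(\mathbb{HP}^2)^{r+2}\times S^f\times S^{13}. \]
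Let $\lambda_0\in H^4(\Theta;\Z)$ and $\beta\in H^9(\Theta;\Z)$ be the generators from the first summand of $\Theta$, and let $\lambda_1,\dots,\lambda_r$ be those from the other summands.

\begin{prop}\label{prop:MZ}
There are a closed manifold $\Sigma$ of dimension $35-f$ and a compact $40$-manifold $M_Z$ with $\partial M_Z=\Sigma\times L$, both oriented and simply connected, together with maps $\Sigma\to\Theta$ and $M_Z\to T$ that have the following properties.
\begin{enumerate}
\item $\Sigma\to\Theta$ is an isomorphism on integral homology in degrees $\leq18$.
\item $M_Z\to T$ is an isomorphism on integral homology in degrees $\leq19$.
\item The generators of the factors of $T$ pull back on $\partial M_Z$ to $u,\lambda_0,\dots,\lambda_r$, to $v$, and to a nonzero multiple of $\beta(u-\lambda_0)$, in this order.
\end{enumerate}
\end{prop}
\begin{proof}
Let $N\simeq\Theta$ be the boundary connected sum of $S^4\times S^9\times D^{23-f}$ and $r$ copies of $S^4\times D^{32-f}$. Then $\Sigma:=\partial N$ satisfies (1). The inclusion $S^4\subset\mathbb{HP}^2$ and Serre's theorem give a map $N\times L\to T$ that pulls the generators back to the classes listed in (3). The $40$-manifold $N\times L$ is stably parallelizable. By framed surgery in its interior, below the middle dimension, this map can be made $20$-connected \cite[Theorem 1.2]{Wall}. The boundary and the map on it do not change. Let $M_Z$ be the result.
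\end{proof}

We define
\[ Z:=M_Z\cup_{\Sigma\times L}\bigl(\Sigma\times\cone(L)\bigr). \]
Restriction $H^4(M_Z)\to H^4(\partial M_Z)$ is an isomorphism, and we regard $u,\lambda_0,\dots,\lambda_r$ as a basis of either group. Their quadratic monomials form a basis of $H^8(M_Z;\Z)$, whereas $u^2$ and all $\lambda_i\lambda_j$ vanish on the boundary. Note also that $H^5(M_Z;\Z)=0$.

\subsection{The Complexes on $Z$}
From now on $\pp$ is either middle perversity, and cohomology has coefficients in $\K$ unless stated otherwise. The stratum $\Sigma$ has codimension $f+5$, so its cutoff value satisfies $f<k\leq4$. The complex $\C$ is constant with basis $1,v,u,uv$, and $\tau_{<k}\C$ is spanned by $1$ and $v$. Since $H^{4-f}(\Sigma)=H^{4+f}(\Sigma)=0$, the retractions are precisely
\begin{equation}\label{eq:rho}
\rho_{x,y}:\quad 1\mapsto1,\quad v\mapsto v,\quad u\mapsto x,\quad uv\mapsto yv,\qquad x,y\in H^4(\Sigma).
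\end{equation}
We write $x=\sum x_i\lambda_i$ and $y=\sum y_i\lambda_i$. Let $\F_{x,y}$ be the corresponding complex on $Z$, and put $HI^\bullet(x,y):=H^\bullet(Z;\F_{x,y})$. An isomorphism between two of these complexes is a scalar on the connected top stratum. By Lemma \ref{lemma:ext}, different pairs $(x,y)$ therefore give non-isomorphic complexes.

The retraction induces a surjection $\rho_{x,y}:H^\bullet(\partial M_Z)\to H^\bullet(\Sigma\times S^f)$. Its kernel $\Lambda(x,y)$ is the free $H^\bullet(\Sigma)$-module with basis $u-x$ and $(u-y)v$. It is also the hypercohomology of $\F_{x,y}$ on $\Sigma\times\cone(L)$. The triangle \eqref{eq:ext} and the pair $(Z,\Sigma\times\cone(L))$ give long exact sequences
\begin{gather}
\cdots\to HI^j(x,y)\to H^j(M_Z)\xrightarrow{\rho_{x,y}}H^j(\Sigma\times S^f)\to HI^{j+1}(x,y)\to\cdots,\label{eq:les1}\\
\cdots\to\Lambda^{j-1}(x,y)\xrightarrow{\ \delta\ }H^j(M_Z,\partial M_Z)\to HI^j(x,y)\to\Lambda^j(x,y)\to\cdots,\label{eq:les2}
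\end{gather}
where $\delta$ is the restriction of the coboundary of $(M_Z,\partial M_Z)$.

\begin{lemma}[Duality of parameters]\label{lemma:dual}
For the Poincar\'e pairing of $\partial M_Z$ we have $\Lambda(x,y)^\perp=\Lambda(-y,-x)$. Moreover,
\[ \dim HI^j(x,y)=\dim HI^{40-j}(-y,-x). \]
\end{lemma}
\begin{proof}
Expand the product of $u-x$ or $(u-y)v$ with $u+y$ or $(u+x)v$ in the basis $1,v,u,uv$ over $H^\bullet(\Sigma)$. In all four cases the coefficient of $uv$ is zero. So the two subspaces are orthogonal. Each has half the total dimension, which proves the first claim.

Let $J$ be the image of $H^\bullet(M_Z)\to H^\bullet(\partial M_Z)$, and let $n_j$ be the dimension of the kernel in degree $j$. Poincar\'e-Lefschetz duality gives $J^\perp=J$ and $n_j=n_{40-j}$. With $\Lambda=\Lambda(x,y)$, the sequence \eqref{eq:les1} yields
\begin{align*}
\dim HI^j(x,y)&=n_j+\dim(J\cap\Lambda)^j+\dim H^{j-1}(\partial M_Z)/(J+\Lambda)^{j-1}\\
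&=n_j+\dim(J\cap\Lambda)^j+\dim(J\cap\Lambda^\perp)^{40-j}.
\end{align*}
This does not change if $(j,\Lambda)$ is replaced by $(40-j,\Lambda^\perp)$.
\end{proof}

\begin{lemma}[The extreme degrees]\label{lemma:range}
$HI^j(x,y)$ vanishes unless $4\leq j\leq36$, and it vanishes for $j=5$ and $j=35$. The group $HI^4(x,y)$ maps isomorphically onto the line $\K\,(u-x)\subset H^4(M_Z)$.
\end{lemma}
\begin{proof}
The map $\rho_{x,y}$ in \eqref{eq:les1} is bijective for $j\leq3$, where both sides are spanned by $1$ and $v$. For $j=4$ it is surjective with kernel $\K\,(u-x)$. Together with $H^5(M_Z)=0$, this settles the degrees $j\leq5$. Lemma \ref{lemma:dual} settles the degrees $j\geq35$.
\end{proof}

\begin{lemma}[Betti numbers]\label{lemma:betti}
If $x_0\neq\pm1$, then $\dim HI^j(x,x)=\dim HI^{40-j}(x,x)$ for all $j$. If $x_0=\pm1$, then
\[ \dim HI^{13}(x,x)-\dim HI^{27}(x,x)=x_0. \]
\end{lemma}
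\begin{proof}
The map $\rho_{x,x}$ is a ring homomorphism. So the image of $H^\bullet(T)$ in $H^\bullet(\Sigma\times S^f)$ is the subalgebra generated by the $\lambda_i$, by $v$, and by
\[ \beta(x-\lambda_0)=(x_0-1)\,\beta\lambda_0. \]
It depends only on whether $x_0=1$. By \eqref{eq:les1} and Proposition \ref{prop:MZ}(2), the same is true of $\dim HI^j(x,x)$ for $j\leq19$. The subalgebra is always zero in degree $12$. In degree $13$ it is zero for $x_0=1$ and one-dimensional otherwise. Hence $\dim HI^{13}(x,x)$ is larger by one for $x_0=1$ than for $x_0\neq1$. Both claims now follow from $\dim HI^{40-j}(x,x)=\dim HI^j(-x,-x)$.
\end{proof}

\subsection{Cup Products as Quadratic Equations}
The group $H^\bullet(M_Z,\partial M_Z)=H^\bullet(Z,\Sigma\times\cone(L))$ acts on $HI^\bullet(x,y)$ through $H^\bullet(Z)$.

\begin{prop}\label{prop:cup}
Let $e\in H^{32}(M_Z,\partial M_Z)$ be Poincar\'e dual to $Q\in H_8(M_Z)$. Then $e$ acts by zero on $HI^\bullet(x,y)$ if and only if
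\[ \bigl\langle(u-x)(u+y),\,Q\bigr\rangle=0. \]
\end{prop}
\begin{proof}
By Lemma \ref{lemma:range}, only the action on $HI^4(x,y)$ can be nonzero. The class $e$ has compact support in the top stratum, where $\F_{x,y}$ is the constant sheaf. So the action is the composite
\[ HI^4(x,y)\to H^4(M_Z)\xrightarrow{\ e\ }H^{36}(M_Z,\partial M_Z)\to HI^{36}(x,y). \]
By Lemma \ref{lemma:range} and \eqref{eq:les2}, it vanishes if and only if $e\,(u-x)$ lies in $\delta\Lambda^{35}(x,y)$. The annihilator of this subspace in the dual space $H^4(M_Z)$ consists of the classes whose restriction to the boundary lies in $\Lambda(x,y)^\perp$. By Lemma \ref{lemma:dual} it is the line $\K\,(u+y)$. The condition is therefore that $e\,(u-x)(u+y)$ vanishes on the fundamental class of $M_Z$.
\end{proof}

\section{The Intersection Spaces of the Three-Strata Space}\label{sec:X}
\subsection{Construction}\label{subs:constr}
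By a \emph{quadratic system} we mean a finite set $\mathcal Q$ of equations of the form
\begin{equation}\label{eq:quad}
\sum_{0\leq i\leq j\leq r}b_{ij}\,x_ix_j=\kappa,\qquad b_{ij},\kappa\in\Z.
\end{equation}
We attach classes $Q_1,\dots,Q_t\in H_8(M_Z;\Z)$ to $\mathcal Q$ by giving their values on the monomial basis of $H^8(M_Z;\Z)$. Values not mentioned are zero.
\begin{itemize}
\item For each $i\in\{0,\dots,r\}$, take the class with value $1$ on $u\lambda_i$. Its value on $(u-x)(u+y)$ is $y_i-x_i$.
\item For each equation \eqref{eq:quad}, take the class with value $2\kappa$ on $u^2$, value $2b_{ii}$ on $\lambda_i^2$, and value $b_{ij}$ on $\lambda_i\lambda_j$ for $i<j$. Its value on $(u-x)(u+x)$ is $2\kappa-2\sum b_{ij}x_ix_j$.
\end{itemize}

The complex $M_Z/\partial M_Z$ has dimension $40$. By Serre's theorem, a nonzero multiple $e_\sigma$ of the Poincar\'e dual of $Q_\sigma$ is induced by a based map from this complex to $S^{32}$. By cellular approximation, the product of these maps can be deformed into $\Pi\subset(S^{32})^t$. We obtain
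\[ G:Z\to\Pi,\qquad G^*\iota_\sigma=e_\sigma, \]
sending a neighbourhood of $\Sigma\times\cone(L)$ to $*$. Proposition \ref{prop:cup} shows:
\begin{equation}\label{eq:key}
\text{all $e_\sigma$ act by zero on } HI^\bullet(x,y)\iff x=y\text{ and }x\in\mathcal Q(\K).
\end{equation}

Let $P$ be the connected sum of $t$ copies of $S^{64}\times S^{64}$. Pinching and projecting to the first factors gives a map $P\to\bigvee_\sigma S^{64}$, and thus linearly independent classes $\omega_\sigma\in H^{64}(P;\Z)$. Map the smash product $(\bigvee_\sigma S^{64})\wedge\Pi$ to $S^{96}$ by the identity on the diagonal summands and trivially on the others. This gives
\[ h:P\times\Pi\to S^{96}, \]
which is constant on $P\times\{*\}$ and pulls the generator back to $\sum\omega_\sigma\times\iota_\sigma$. The oriented vector bundle $\xi:=(\id\times G)^*h^*TS^{96}$ over $P\times Z$ has Euler class
\begin{equation}\label{eq:euler}
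e(\xi)=2\sum_\sigma\omega_\sigma\times e_\sigma.
\end{equation}
It is trivialized near $P\times\Sigma\times\cone(L)$. Over $P\times M_Z$ we give it a smooth structure and a metric compatible with this trivialization.

Let $Y$ be the unit sphere bundle of $\xi$ and let $\pi:Y\to P$ be the projection. For a disc $\Delta\subset P$, the bundle $h^*TS^{96}$ is trivial over $\Delta\times\Pi$, and a trivialization can be normalized to be the given one along $\Delta\times\{*\}$. Hence $\pi$ is a locally trivial bundle of stratified spaces with fiber $Z\times S^{95}$.

\begin{mydef}[The space $X(\mathcal Q)$]
Let $X=X(\mathcal Q)$ be the fiberwise suspension of $\pi$. It is obtained from $Y\times[-1,1]$ by collapsing each end to a copy of $P$ by means of $\pi$.
\end{mydef}

This is a compact, oriented Thom-Mather-stratified pseudomanifold of dimension $128+40+95+1=264$. Its singular strata are as follows.
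\[
\begin{array}{l|c|c|c}
 &\text{stratum}&\text{link}&\text{codimension}\\ \hline
\text{middle}&P\times\Sigma\times S^{95}\times(-1,1)&L&f+5\\
\text{bottom}&P\sqcup P&Z\times S^{95}&136
\end{array}
\]
The middle link bundle is trivial, and the bottom cutoff value is $68$. For $f=3$ both codimensions are even. For $f=2$ we have $H_3(L)=0$. So $X$ is a Witt space in both cases. The stratification is intrinsic, because local homology distinguishes the strata. It is concentrated in degree $264$ on the top stratum, is nonzero exactly in degrees $260$, $264-f$, $264$ on the middle stratum, and is nonzero in degree $224$ on the bottom stratum.

\subsection{Classification of the Complexes}
\begin{prop}\label{prop:class}
The isomorphism classes of intersection space complexes on $X(\mathcal Q)$ over $\K$ correspond bijectively to the solutions $x\in\mathcal Q(\K)$. The complex $\IS_x$ has the retraction $\rho_{x,x}$ along the middle stratum, and
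\begin{equation}\label{eq:poinc}
\sum_j\dim H^j(X;\IS_x)\,w^j=(w+w^{95})(1+2t\,w^{64}+w^{128})\sum_j\dim HI^j(x,x)\,w^j.
\end{equation}
\end{prop}
\begin{proof}
\emph{First Step} (The middle stratum). Let $U=Y\times(-1,1)$ be the complement of the bottom stratum. The projection from the middle stratum to $\Sigma$ is an isomorphism on cohomology in degrees $<64$. So the retractions along this stratum are again given by \eqref{eq:rho}. Hence the intersection space complexes on $U$ are the pullbacks of the $\F_{x,y}$ under $U\to Z$. They are pairwise non-isomorphic, since the top stratum is connected.

\emph{Second Step} (The obstruction). Fix $(x,y)$, and let $\mathcal H$ be the constant complex on $P$ with value $HI^\bullet(x,y)$ and zero differential. It is the derived direct image on $P$ of the pullback of $\F_{x,y}$ to $P\times Z$. On each copy of $P$, the complex $\C$ of Lemma \ref{lemma:ext} is the derived direct image under $\pi$ of the pullback of $\F_{x,y}$ to $Y$. Pushing forward the Gysin triangle of $Y\to P\times Z$ gives a distinguished triangle
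\[ \mathcal H[-96]\xrightarrow{\ e(\xi)\ }\mathcal H\to\C\to\mathcal H[-95]. \]
By Lemma \ref{lemma:range}, $\mathcal H$ lies in degrees $\leq36$ and $\mathcal H[-95]$ in degrees $\geq99$. Thus $\tau_{<68}\C=\mathcal H$ and $\tau_{\geq68}\C=\mathcal H[-95]$, and the connecting map is $e(\xi)$ up to sign. For every $m$ we have
\begin{equation}\label{eq:hom}
\Hom(\mathcal H[-m],\mathcal H)=\bigoplus_{i,j}H^i(P)\otimes\Hom\bigl(HI^j(x,y),HI^{j+m-i}(x,y)\bigr).
\end{equation}
By \eqref{eq:euler}, the morphism $e(\xi)$ corresponds to $2\sum\omega_\sigma\otimes(e_\sigma\cup-)$. The $\omega_\sigma$ are linearly independent. By Lemma \ref{lemma:ext} and \eqref{eq:key}, the complex therefore extends to $X$ if and only if $x=y\in\mathcal Q(\K)$.

\emph{Third Step} (Uniqueness). The retractions on a copy of $P$ form a torsor under \eqref{eq:hom} with $m=95$. The possible values of $i$ are $0$, $64$ and $128$. They shift the degree by $95$, $31$ and $-33$. The first and the last shift contribute nothing, since $HI^\bullet$ lies in degrees $4$ to $36$. The second could contribute only maps $HI^4\to HI^{35}$ and $HI^5\to HI^{36}$, and these vanish by Lemma \ref{lemma:range}. So the extension $\IS_x$ is unique.

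\emph{Fourth Step} (Cohomology). The triangle \eqref{eq:ext} gives an exact sequence
\[ \cdots\to H^j(X;\IS_x)\to H^j(P;\C)\to H^j(P;\mathcal H)\oplus H^j(P;\mathcal H)\to\cdots. \]
Both components of the last map are induced by the unique retraction. Its kernel is $H^j(P;\mathcal H[-95])$ and its cokernel is $H^j(P;\mathcal H)$. This proves \eqref{eq:poinc}.
\end{proof}

\begin{cor}\label{cor:PD}
We have $\dim H^j(X;\IS_x)=\dim H^{264-j}(X;\IS_{-x})$. The complex $\IS_x$ satisfies Poincar\'e duality if and only if $x_0\neq\pm1$. For $x_0=\pm1$,
\[ \dim H^{14}(X;\IS_x)-\dim H^{250}(X;\IS_x)=x_0. \]
\end{cor}
\begin{proof}
The product of the first two factors in \eqref{eq:poinc} is symmetric about degree $112$. The coefficients of $w^{14}$ and $w^{250}$ are $\dim HI^{13}(x,x)$ and $\dim HI^{27}(x,x)$. Now apply Lemmas \ref{lemma:dual} and \ref{lemma:betti}.
\end{proof}

\subsection{Realization by Spaces}
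\begin{prop}\label{prop:real}
Let $x\in\mathcal Q(\Q)$.
\begin{enumerate}
\item The complex $\IS_x$ comes from an intersection space. If $x\in\Z^{r+1}$, this space can be chosen finite and integral.
\item If $\IS_x$ comes from an integral intersection space, then $x\in\Z^{r+1}$. If $f=2$ and it comes from a finite one, then $2x\in\Z^{r+1}$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (2) follows from Lemmas \ref{lemma:assoc} and \ref{lemma:denom}. For part (1), put $R=\Z$ and $m=1$ if $x$ is integral. Otherwise put $R=\Q$ and let $m$ be a common denominator of the $x_i$.

\emph{First Step} (The middle stratum). There is a map $g:\Sigma\to S^4$ with $g^*u=mx$, since $\Sigma$ maps through $\Theta$ to a wedge of $4$-spheres carrying $\lambda_0,\dots,\lambda_r$. Lemma \ref{lemma:first} gives a fiberwise truncation $\phi_Z:\Sigma_<\to\Sigma\times L$. It induces the retraction $\rho_{x,x}$. Its product with $P\times S^{95}$ and an interval is a fiberwise truncation $\phi$ of the middle link bundle of $X$.

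Put $Z_1:=M_Z\cup_{\phi_Z}\cyl(\Sigma_<\to\Sigma)$. This space is simply connected and contains $\Sigma$. Extend $G|_{M_Z}$ to $Z_1$ by the constant map on the cylinder. Over each copy of $P$, the pair $(W_1,\partial B)$ of Definition \ref{def:space} is the sphere bundle of
\[ \xi_1:=(\id\times G)^*h^*TS^{96}\quad\text{over}\quad P\times(Z_1,\Sigma). \]
As in Section \ref{subs:constr}, it is locally trivial over $P$, with fiber $(Z_1,\Sigma)\times S^{95}$.

\emph{Second Step} (The hypotheses of Proposition \ref{prop:kill}). We check them for $G:(Z_1,\Sigma)\to(\Pi,*)$. By excision, $H^\bullet(Z_1,\Sigma)$ is the relative cohomology of the map $\Sigma_<\to M_Z$. Rationally it fits into the sequences \eqref{eq:les1} and \eqref{eq:les2} in place of $HI^\bullet(x,x)$, and the product with $e_\sigma$ factors as in the proof of Proposition \ref{prop:cup}. So Lemma \ref{lemma:range} and \eqref{eq:key} apply to it. This gives the second hypothesis, and also the first one if $R=\Q$.

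If $R=\Z$, then $\Sigma_<=\Sigma\times S^f$ is embedded in $\partial M_Z$ as the graph of $g$. Let $\Sigma_<'$ be the antipodal graph. The boundary $\partial M_Z$ is the union of two hemisphere bundles, which deformation retract to the two graphs. Hence
\[ H_j(M_Z,\Sigma_<;\Z)\cong H^{40-j}(M_Z,\Sigma_<';\Z). \]
Restriction of integral cohomology from $M_Z$ to either graph is bijective in degrees $\leq3$, and surjective with kernel $\Z$ in degree $4$. Also $H^5(M_Z;\Z)=0$. So both pairs have cohomology $\Z$ in degree $4$ and zero in the other degrees $\leq5$. By the universal coefficient theorem and the displayed duality, $H_j(Z_1,\Sigma;\Z)$ is $\Z$ for $j=4$ and $j=36$, and it is zero for $j\leq3$, $j=35$ and $j>36$.

\emph{Third Step} (The bottom stratum). Let $\alpha:(A,A')\to(Z_1,\Sigma)$ be given by Proposition \ref{prop:kill}. The map $G\circ\alpha$ is null-homotopic and $h$ is constant on $P\times\{*\}$. So $(\id\times\alpha)^*\xi_1$ is trivial over $P\times A$. A unit section defines, over each copy of $P$, a map
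\[ \psi:P\times(A,A')\to(W_1,\partial B). \]
On a fiber, its composite with the projection $(Z_1,\Sigma)\times S^{95}\to(Z_1,\Sigma)$ is $\alpha$. This projection is a homology isomorphism in degrees $<68$. Moreover $H_j(A,A';R)=0$ for $j>36$. Hence $\psi$ is a finite fiberwise $68$-truncation, and it is integral if $R=\Z$.

The complex associated with the resulting intersection space has the retraction $\rho_{x,x}$. By Proposition \ref{prop:class} it is $\IS_x$.
\end{proof}

\begin{rem}\label{rem:tubes}
Part (2) holds for every system of tubular neighbourhoods of $X$. Its proof uses only the classes $u,v\in H^\bullet(E;\Z)$ and their restrictions to the fibers. These data are determined by the complex $i^*Rj_*\Z$ on the middle stratum, which involves no choices.
\end{rem}

\subsection{Universality and Undecidability}
It remains to pass from arbitrary equations to quadratic systems. We use the usual Veronese substitution.

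\begin{lemma}\label{lemma:normal}
Given finite systems $V,V'$ of polynomial equations over $\Z$, one can compute a quadratic system $\mathcal Q$ with bijections
\[ \{\pm1\}\times\bigl(V(\K)\sqcup V'(\K)\bigr)\to\mathcal Q(\K),\qquad(\epsilon,z)\mapsto x, \]
such that $x_0=0$ for $z\in V(\K)$ and $x_0=\epsilon$ for $z\in V'(\K)$. For $\K=\Q$, the integrality of $z$, of $x$ and of $2x$ are equivalent conditions.
\end{lemma}
\begin{proof}
Let $d\geq2$ bound the degrees of all equations. Introduce a variable $a_\mu$ for every monomial $\mu$ of degree $\leq d$ in the unknowns of $V$, including $\mu=1$. Impose $a_1a_{\mu\nu}=a_\mu a_\nu$ whenever $\deg\mu\nu\leq d$. For each equation $\sum c_\mu\mu=0$ of $V$, impose $a_1\sum c_\mu a_\mu=0$. Do the same for $V'$, with variables $a'_\nu$. Finally impose
\[ a_1^2+(a_1')^2=1,\qquad a_\mu a'_\nu=0\quad\text{for all }\mu,\nu, \]
and number the variables so that $x_0=a_1'$.

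In a solution, one of $a_1,a_1'$ is zero and the other is some $\epsilon=\pm1$. If $a_1=\epsilon$, then all $a'_\nu$ vanish, and the remaining equations say that $a_\mu=\epsilon\,\mu(z)$ for a unique $z\in V(\K)$. The other case is symmetric. If $z$ is integral, so is $x$. If $2x$ is integral, then $2z_i$ and $2z_i^2$ are integers for each coordinate $z_i$, and this forces $z_i\in\Z$.
\end{proof}

\begin{thm}[Universality]\label{thm:main}
Let $V$ and $V'$ be finite systems of polynomial equations with integer coefficients, and let $f\in\{2,3\}$. There is a compact, oriented Thom-Mather-stratified Witt space $X$ of dimension $264$ with three strata, whose middle stratum has a trivial link bundle with link $S^f\times S^4$, such that the following holds for both middle perversities.
\begin{enumerate}
\item For every field $\K$ of characteristic zero, the isomorphism classes of intersection space complexes over $\K$ correspond bijectively to the pairs $(\epsilon,z)$ with $\epsilon=\pm1$ and $z\in V(\K)\sqcup V'(\K)$.
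\item The complex of $(\epsilon,z)$ satisfies Poincar\'e duality if and only if $z\in V(\K)$.
\item Every complex over $\Q$ comes from an intersection space. It comes from an integral one if and only if $z$ has integer coordinates, and that space can then be chosen finite. For $f=2$, it comes from a finite one only if $z$ has integer coordinates.
\end{enumerate}
For $f=3$, all strata have even codimension.
\end{thm}
\begin{proof}
Take $X=X(\mathcal Q)$ for the system of Lemma \ref{lemma:normal}. With that lemma, the three parts follow from Proposition \ref{prop:class}, Corollary \ref{cor:PD} and Proposition \ref{prop:real}, respectively.
\end{proof}

Matiyasevich's theorem \cite{Mat} states that no algorithm decides whether a polynomial with integer coefficients has an integer zero. The preprint \cite{OAI} proves the same statement for rational zeros. We use the preprint only for the last sentence of the following corollary.

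\begin{cor}[Undecidability]\label{cor:undecidable}
Consider compact, oriented Witt spaces of dimension $264$ with three strata, given as filtered finite simplicial complexes, and fix a middle perversity.
\begin{enumerate}
\item No algorithm decides whether such a space has a finite intersection space.
\item Among the spaces that have a finite integral intersection space, no algorithm decides whether there is a finite one satisfying Poincar\'e duality.
\end{enumerate}
Both statements remain true if one asks for integral instead of finite intersection spaces, and then even if all strata have even codimension. For unrestricted intersection spaces, and for intersection space complexes over $\Q$, an algorithm for either problem would solve Hilbert's tenth problem over $\Q$. By \cite{OAI}, these problems are therefore undecidable as well.
\end{cor}
\begin{proof}
For (1), apply Theorem \ref{thm:main} with $V$ arbitrary and $V'=\{1=0\}$. For (2), take $V$ arbitrary and $V'=\{z=0\}$. Use $f=2$ for finite intersection spaces and $f=3$ for integral ones. In each case the answer is positive exactly when $V$ has an integer solution. In the unrestricted versions it is positive exactly when $V$ has a rational solution. By Remark \ref{rem:tubes}, allowing other tubular neighbourhoods does not change the answers. We must show that a triangulation of a suitable $X$ can be computed from $\mathcal Q$.

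Smoothness was used only to prove Proposition \ref{prop:MZ} and to equip $X$ with Thom-Mather data. All other arguments apply to any PL manifolds and maps with the properties stated in that proposition. Being a combinatorial manifold, being simply connected and being PL homeomorphic are properties with finite certificates, and the conditions on orientations and cohomology can be computed. A search through all finite simplicial data and certificates therefore finds $\Sigma$, $M_Z$ and their maps. It terminates because the smooth objects can be triangulated. In the same way, by simplicial approximation, a search finds simplicial maps $G$ and $h$ that are constant on the required subcomplexes and have the required effect on cohomology.

Realize $P$ and $Z$ as rational polyhedra, and $S^{96}$ as the boundary of a rational simplex around the origin of $\R^{97}$. Then $X$ is the compact semialgebraic set
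\[ \Bigl\{\bigl(b,\,(1-s^2)(\zeta,w),\,s\bigr)\ \Bigm|\ b\in P,\ \zeta\in Z,\ |s|\leq1,\ |w|=1,\ w\perp h(b,G(\zeta))\Bigr\}, \]
and its strata are semialgebraic too. A triangulation compatible with the strata can be computed, see \cite[Chapter 5]{BPR}.
\end{proof}

\section{Examples}
\subsection{Failure of Poincar\'e Duality}
\begin{ex}\label{ex:duality}
Let $f=3$ and $r=0$, and let $\mathcal Q$ consist of the equation $x_0^2=1$. The singular strata of $X=X(\mathcal Q)$ have codimensions $8$ and $136$, so the middle perversity is self-complementary on $X$. By Propositions \ref{prop:class} and \ref{prop:real}, there are exactly two intersection space complexes over $\Q$, namely $\IS_1$ and $\IS_{-1}$. Both come from finite integral intersection spaces.

The groups $H^{13}(M_Z)$ and $H^{12}(\Sigma\times S^3)$ are one-dimensional. So \eqref{eq:les1}, the proof of Lemma \ref{lemma:betti} and Corollary \ref{cor:PD} give the following Betti numbers.
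\[
\begin{array}{c|cc}
 &b_{14}&b_{250}\\ \hline
\IS_{1}&2&1\\
\IS_{-1}&1&2
\end{array}
\]
Thus $X$ has middle perversity intersection spaces, and every one of them violates Poincar\'e duality. In particular, $X$ has no Verdier self-dual intersection space complex. Neither complex has minimal Betti numbers in all degrees. Whichever of the two is declared generic, its Betti numbers are not symmetric. So both the minimality and the duality of generic Betti numbers, proved in \cite{AB} for depth one, fail in depth two.
\end{ex}

\subsection{Dependence on the Coefficients}
In the following examples we apply Theorem \ref{thm:main} with $V'=\{1=0\}$. Every complex that occurs then satisfies Poincar\'e duality.

\begin{ex}
For $V=\{z^2=2\}$, the space $X$ has an intersection space complex over $\R$, the field used by the de Rham approach. It has none over $\Q$, and hence no intersection space. For $V=\{z^2=-1\}$, it has a complex over $\mathbb C$ but none over $\R$.
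\end{ex}

\begin{ex}
For $V=\{2z=1\}$ and $f=2$, the space $X$ has intersection space complexes over $\Q$, and they come from intersection spaces. None of these spaces is finite or integral. So the existence of a finite intersection space is subject to arithmetic conditions beyond the existence of a rational intersection space complex.
\end{ex}

\end{document}
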